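\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calS{\mathcal{S}}
\def\Gal{\mathrm{Gal}}

\title[Large backward steps in the quadrant]{Large backward steps in the quadrant:\\ transcendence and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For quadrant walks with small steps, the nature of the generating function is governed by a group and by a decoupling condition. Both notions have been extended to large steps, and Bonnet and Hardouin conjectured that they still characterize algebraicity. We study models whose steps may be large both forward and backward.

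We first treat the positively weighted, simply branched models that contain the north-east corner of their bounding box. Such a model is algebraic if and only if its backward steps are small, its orbit is finite and its starting monomial decouples. We then show that a finite orbit does not guarantee any differential equation in the catalytic variables. For every $n\ge2$, the model made of all steps $(i,j)$ with $0<|i|+|j|\le n$ has a finite orbit, and its generating function is differentially transcendental from every starting point.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{model} is a finite set of steps $\calS\subset\Z^2$ with positive weights $w_{i,j}$. We always assume that $\calS$ lies in no closed half-plane bounded by a line through the origin. Fix a starting point $(a,b)\in\N^2$. Let $q_n^{(i,j)}$ be the total weight of the $n$-step walks from $(a,b)$ to $(i,j)$ whose points all lie in $\N^2$, and set
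\[
S(x,y)=\sum_{(i,j)\in\calS}w_{i,j}x^iy^j,\qquad Q(x,y,t)=\sum_{i,j,n}q_n^{(i,j)}x^iy^jt^n.
\]
The classification problem asks whether $Q$ is algebraic, $D$-finite or $D$-algebraic. The last two terms mean that $Q$ satisfies, in each variable, a non-trivial linear, respectively polynomial, differential equation over $\C(x,y,t)$.

\medskip
\noindent\textbf{Walks with small steps.}
When $\calS\subset\{-1,0,1\}^2$, the series $Q$ is $D$-finite exactly when the group of the walk is finite. It is algebraic exactly when, in addition, the starting monomial decouples. We refer to \cite{BMM,BK,KR,BBMR} for unweighted models and to \cite{DR,DER} for weighted ones. Differential transcendence occurs only for infinite groups, where it is proved through difference equations on an elliptic curve \cite{DHRS}.

\medskip
\noindent\textbf{Walks with large steps.}
Bostan, Bousquet-M\'elou and Melczer \cite{BBMM} replaced the group by the \emph{orbit}. It consists of the pairs of algebraic functions reached from $(x,y)$ by changing one coordinate at a time while preserving $S$. They solved many models with a finite orbit, including all Hadamard models, and gave evidence that finiteness of the orbit remains linked to $D$-finiteness.

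Bonnet and Hardouin \cite{BH} developed the Galois theory of the orbit. Put $k=\C(S(x,y))$. Following Fried \cite{Fried}, they showed that the orbit is finite if and only if the field of \emph{Galois invariants} $k(x)\cap k(y)$ is larger than $k$ \cite[Theorem 4.3]{BH}. A fraction has a \emph{Galois decoupling} if it lies in $k(x)+k(y)$. With these tools they proved that several models with small backward steps are algebraic. They conjectured that invariants and decoupling characterize algebraicity for large steps as well \cite[Section 2.2]{BH}.

A large backward step changes the problem, because each axis then carries several unknown series. Fayolle and Raschel \cite{FR} proposed to study these series through a vector boundary value problem. We work instead with their monodromy, which is given by Lagrange interpolation.

\medskip
\noindent\textbf{Content of the paper.}
Let $[-m_x,M_x]\times[-m_y,M_y]$ be the smallest box containing $\calS$. The backward steps are \emph{small} if $m_x=m_y=1$. For $x>0$, let $\eta(x)$ be the point where $S(x,\cdot)$ is minimal on $(0,\infty)$.

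\begin{defi}
A model is a \emph{corner model} if $(M_x,M_y)\in\calS$. It is \emph{simply branched} if, for some $x>0$, the only multiple root $y$ of $S(x,y)=S(x,\eta(x))$ is $\eta(x)$, and if the same holds with the two variables exchanged.
\end{defi}

\begin{thm}\label{thm:A}
Consider a simply branched corner model and any starting point $(a,b)$. The series $Q$ is algebraic if and only if the following three conditions hold:
\begin{enumerate}
\item the backward steps are small;
\item the orbit is finite;
\item $x^{a+1}y^{b+1}$ has a Galois decoupling.
\end{enumerate}
\end{thm}

No bound on the steps is assumed. Within this class, the theorem proves the conjecture of \cite{BH} for small backward steps, and shows that one large backward step rules out algebraicity whatever the orbit is.

Our second result shows that a finite orbit places $Q$ at no level of the hierarchy.

\begin{thm}\label{thm:B}
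Let $P\in\R[X]$ have degree $n+1\ge3$, and assume that
\begin{equation}\label{eq:model}
S(x,y)=\frac{P(X)-P(Y)}{X-Y},\qquad X=x+\frac1x,\quad Y=y+\frac1y,
\end{equation}
has non-negative coefficients. Then the orbit has $4n(n+1)$ elements. For every starting point, $Q$ satisfies no non-trivial polynomial differential equation in $x$, and none in $y$.

This applies to the unweighted model $\{(i,j):0<|i|+|j|\le n\}$ for every $n\ge2$.
\end{thm}

By contrast, the model $\{(i,j):0<\max(|i|,|j|)\le n\}$ is Hadamard, hence $D$-finite \cite{BBMM}.

We do not reach a classification of all large steps models. The hypotheses of Theorem~\ref{thm:A} are used in its proof, and we give no general criterion for $D$-finiteness. Both theorems concern $Q(x,y,t)$, not its specializations $Q(0,0,t)$ and $Q(1,1,t)$.

Section~\ref{sec:eq} introduces the boundary series and a positivity lemma used in both proofs. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:trans} and~\ref{sec:small}, and Theorem~\ref{thm:B} in Section~\ref{sec:hyper}.

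\section{The functional equation}\label{sec:eq}

In this section, we collect the facts that do not depend on the orbit.

\subsection{The boundary series}
An \emph{exit walk} is a walk from $(a,b)$ whose last point is its only point outside $\N^2$. Let $A$ count the exit walks that end with a negative ordinate, and $B$ those that end with a negative abscissa. A walk that ends with two negative coordinates is counted with a factor $1/2$ in each series. Appending a step to a quadrant walk gives
\begin{equation}\label{eq:func}
(1-tS(x,y))\,Q(x,y,t)=x^ay^b-A(x,y)-B(x,y),
\end{equation}
where
\[
A(x,y)=\sum_{j=1}^{m_y}A_j(x,t)y^{-j},\qquad B(x,y)=\sum_{i=1}^{m_x}B_i(y,t)x^{-i}.
\]
Each $A_j$ is a finite linear combination, over $\R[x^{\pm1},t]$, of sections $[y^l]Q$ and of coefficients $[x^ry^l]Q$. The symmetric statement holds for $B_i$.

If $u,v>0$ and $|t|S(u,v)<1$, then $Q$, $A$ and $B$ converge absolutely for $0<|x|\le u$ and $0<|y|\le v$. In that range, \eqref{eq:func} yields
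\begin{equation}\label{eq:kernel}
A(x,y)+B(x,y)=x^ay^b\qquad\text{whenever } tS(x,y)=1.
\end{equation}
It also follows that the $A_j$ are holomorphic on
\[
\Omega_x=\{(x,t)\in\C^*\times\C:\ |t|S(u,v)<1\text{ for some }u>|x|,\ v>0\}.
\]
The $B_i$ are holomorphic on the domain $\Omega_y$ defined symmetrically.

\begin{lem}\label{lem:inherit}
If $Q$ is algebraic, so are the $A_j$ and the $B_i$. If $Q$ is $D$-algebraic in $x$, so are the functions $A_j(\cdot,t_0)$, for every $t_0>0$ with $t_0S(1,1)<1$.
\end{lem}

\begin{proof}
Both properties pass to a specialization $t=t_0$ or $y=0$. Indeed, it suffices to divide the equation by the highest possible power of $t-t_0$, or of $y$, before specializing. Applying this to $Q$, then to $(Q-Q|_{y=0})/y$, and so on, we reach every section $[y^l]Q$. In the algebraic case the same argument applies to the variable $x$.
\end{proof}

\subsection{A positivity lemma}
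Relation \eqref{eq:kernel} fails on the north-east part of the real kernel curve. The defect is the harmonic function of Ignatiouk-Robert and Loree \cite{IL}. We recall why it is positive, writing $S_x$ and $S_y$ for the partial derivatives of $S$.

\begin{lem}\label{lem:pos}
Assume that some step has two positive coordinates. Let $u,v>0$ be such that $S_x(u,v)>0$ and $S_y(u,v)>0$, and put $t=1/S(u,v)$. Then $(u,t)\in\Omega_x$, $(v,t)\in\Omega_y$, and
\[
h(u,v):=u^av^b-A(u,v)-B(u,v)>0.
\]
\end{lem}

\begin{proof}
Decreasing $v$ a little makes $tS<1$, and this persists if $u$ is then increased slightly. Thus $(u,t)\in\Omega_x$, and likewise $(v,t)\in\Omega_y$.

Consider the random walk that takes the step $(i,j)$ with probability $tw_{i,j}u^iv^j$. Then $h(u,v)/(u^av^b)$ is the probability that, started at $(a,b)$, it never leaves $\N^2$. Its drift $t(uS_x,vS_y)$ has positive coordinates, so both coordinates of the walk are almost surely bounded below. It therefore survives with positive probability from any point far enough from both axes. Such a point is reached by repeating a step with positive coordinates.
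\end{proof}

\section{Large backward steps and transcendence}\label{sec:trans}

In this section, the model is a simply branched corner model and $Q$ is assumed to be algebraic. We prove that the backward steps are small. The idea is that several Galois conjugates of $A$ interpolate the same data, and that one of them is a convex combination of the others. We write $m=m_y$ and $M=M_y$.

\subsection{The roots of the kernel}
The function $S(e^u,e^v)$ is proper and has a positive definite Hessian on $\R^2$. Hence $\rho(x)=1/S(x,\eta(x))$ is real analytic, tends to $0$ at infinity and has a unique maximum, at a point $x_c$. Moreover $S_x(x,\eta(x))>0$ for $x>x_c$.

Let $y_1,\dots,y_{m+M}$ be the roots of $y^m(1-tS(x,y))$. If $0<|t|<\rho(|x|)$, Rouch\'e's theorem shows that exactly $m$ of them lie in the disc $|y|<\eta(|x|)$. We call them \emph{small}. Relation \eqref{eq:kernel} holds at the non-zero small roots.

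For $x>0$ and $0<t<\rho(x)$, there are exactly two positive roots $y_p<y_q$. They are simple, $y_p$ is small and $y_q$ is not, and they merge into a double root at $t=\rho(x)$. By simple branching and analyticity, the other roots are simple at $t=\rho(x)$ for all $x>0$ outside a discrete set.

The corner step allows us to evaluate $B$ at all the roots.

\begin{lem}\label{lem:corner}
If $x_1>0$ is large enough and $0<|t|<2\rho(x_1)$, then every solution $y$ of $tS(x_1,y)=1$ satisfies $(y,t)\in\Omega_y$.
\end{lem}

\begin{proof}
Since $(M_x,M)\in\calS$, there is $C\ge1$ such that $|S(x,y)|\ge|x|^{M_x}|y|^M/C$ for $|x|,|y|\ge C$, and $S(1,v)\le Cv^M$ for $v\ge1$. Take $v=2\max(|y|,C)$. If $|y|\ge C$, then $|t|S(1,v)\le2^MC^2x_1^{-M_x}$. Otherwise $|t|S(1,v)\le2\rho(x_1)C(2C)^M$. Both bounds tend to $0$ as $x_1\to\infty$.
\end{proof}

\subsection{Three automorphisms}
Let $L=\C(x,t)(y_1,\dots,y_{m+M})$. Let $N$ be a finite Galois extension of $\C(x,t)$ that contains $L$ and all the conjugates of the $A_j(x,t)$ and of the $B_i(y_l,t)$. It is unramified outside an algebraic curve $\Sigma\subset\C^2$.

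Choose $0<x_0<x_c<x_1$, with $x_1$ as in Lemma~\ref{lem:corner}. We take both outside the discrete set above, and such that the lines $x=x_0$ and $x=x_1$ are not contained in $\Sigma$. Choose $t_1>0$ very small. We realize $N$ as a field of germs at $(x_1,t_1)$, so that each loop avoiding $\Sigma$ defines an element of $\Gal(N|\C(x,t))$. By Lemma~\ref{lem:corner}, the convergent series $B$ defines germs
\[
\beta_l=y_l^m\bigl(x^ay_l^b-B(x,y_l)\bigr)\in N,\qquad 1\le l\le m+M.
\]

\begin{lem}\label{lem:loops}
There are $\theta,\sigma,\sigma'\in\Gal(N|\C(x,t))$ with the following properties.
\begin{enumerate}
\item $\theta$ acts as an $m$-cycle on the small roots and as an $M$-cycle on the others. Both $\sigma$ and $\sigma'$ act on the roots as the transposition $(p\,q)$.
\item $\theta$ and $\sigma$ permute the $\beta_l$ as they permute the $y_l$.
\item $\theta$ and $\sigma'$ fix every $A_j$.
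\end{enumerate}
\end{lem}

\begin{proof}
For $\theta$, keep $x=x_1$ and let $t$ describe the circle $|t|=t_1$. As $t\to0$, the small roots behave like the branches of $ct^{1/m}$ and the others like those of $c't^{-1/M}$, with $cc'\neq0$. This gives the two cycles.

For $\sigma$, keep $x=x_1$. Let $t$ follow the real segment from $t_1$ towards $\rho(x_1)$, turn once around $\rho(x_1)$, and come back the same way.

For $\sigma'$, travel in the real region $\{x>0,\ 0<t<\rho(x)\}$ to a point $(x_0,t)$ with $t$ close to $\rho(x_0)$. Let $t$ turn once around $\rho(x_0)$, and come back the same way.

In the last two cases we perturb the outgoing path slightly to avoid $\Sigma$. The positive roots are simple throughout the real region, so they keep the labels $p$ and $q$. The small circle exchanges them and fixes the other roots. This proves (1).

The first two loops stay in the range of Lemma~\ref{lem:corner}, which proves (2). The first and third loops stay in $\Omega_x$. For the small circle of $\sigma'$, this holds because $x_0<x_c$ and $\rho(x_0)<\rho(x_c)$. This proves (3).
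\end{proof}

For a set of indices $I$, let $\pi_I\in N[z]$ be the polynomial of degree less than $|I|$ such that $\pi_I(y_l)=\beta_l$ for $l\in I$. Let $I_0$ index the small roots. By \eqref{eq:kernel},
\[
\pi_{I_0}(z)=z^mA(x,z).
\]
Put $\Gamma=\Gal(N|L)$.

\begin{lem}\label{lem:conj}
For every $g\in\langle\theta,\sigma\rangle$, the polynomial $\pi_{gI_0}$ lies in the $\Gamma$-orbit of $\pi_{I_0}$. Moreover $\delta=\beta_q-\pi_{I_0}(y_q)$ is non-zero.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:loops}, $g\pi_I=\pi_{gI}$ for $g\in\langle\theta,\sigma\rangle$. We have $\theta\pi_{I_0}=\pi_{I_0}$ and $\sigma\pi_{I_0}=\sigma\sigma'^{-1}\pi_{I_0}$, where $\sigma\sigma'^{-1}\in\Gamma$. Since $\Gamma$ is a normal subgroup, both $\theta$ and $\sigma$ preserve the orbit $\Gamma\pi_{I_0}$. This proves the first claim.

Continue $\delta$ along the outgoing path of $\sigma$ to a real $t$ slightly below $\rho(x_1)$. Both partial derivatives of $S$ are then positive at $(x_1,y_q)$. Hence $\delta=y_q^mh(x_1,y_q)>0$ by Lemma~\ref{lem:pos}.
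\end{proof}

\subsection{A convexity property of interpolation}

\begin{lem}\label{lem:convex}
Let $y_l$ be distinct complex numbers and $\beta_l$ arbitrary complex numbers, and define $\pi_I$ as above. Suppose that $y_{i_1},\dots,y_{i_\nu}$, with $\nu\ge3$, lie in this cyclic order on a circle of the Riemann sphere. Let $J$ be a set of other indices, and put $\Pi_r=\pi_{J\cup\{i_r,i_{r+1}\}}$, where $i_{\nu+1}=i_1$.

For every finite $z$ on the open arc from $y_{i_\nu}$ to $y_{i_1}$, there are $\lambda_r>0$ with sum $1$, independent of the $\beta_l$, such that
\[
\Pi_\nu(z)=\sum_{r=1}^{\nu-1}\lambda_r\Pi_r(z).
\]
\end{lem}

\begin{proof}
Put $e_r=1/(z-y_{i_r})$. The Neville--Aitken formula reads
\[
(e_{r+1}-e_r)\Pi_r(z)=e_{r+1}\pi_{J\cup\{i_{r+1}\}}(z)-e_r\pi_{J\cup\{i_r\}}(z).
\]
The right-hand sides sum to zero around the cycle. This gives the identity with $\lambda_r=(e_{r+1}-e_r)/(e_\nu-e_1)$. The map $y\mapsto1/(z-y)$ sends the circle to a line, on which $e_1,\dots,e_\nu$ appear in this order. So the $\lambda_r$ are positive.
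\end{proof}

\begin{prop}\label{prop:small}
We have $m_x=m_y=1$.
\end{prop}

\begin{proof}
By symmetry it suffices to exclude $m\ge2$. In that case $p'=\theta p$ differs from $p$. Put $q'=\theta q$ and $J=I_0\setminus\{p,p'\}$. Consider the cycle
\[
(i_1,\dots,i_\nu)=\begin{cases}(p,p',q)&\text{if }M=1,\text{ so that }q'=q,\\ (p,p',q,q')&\text{if }M\ge2,\text{ so that }q'\ne q.\end{cases}
\]
Each set $J\cup\{i_r,i_{r+1}\}$ is obtained from $I_0$ by applying the transpositions $(p\,q)$ and $(p'\,q')$. These are induced by $\sigma$ and $\theta\sigma\theta^{-1}$. By Lemma~\ref{lem:conj}, the polynomials $\Pi_r=\pi_{J\cup\{i_r,i_{r+1}\}}$ all lie in one $\Gamma$-orbit.

Let $\mathcal R\subset N$ be the $\C$-algebra generated by the $y_l$, the inverses of their differences, and the $\Gamma$-conjugates of the $\beta_l$ and of $1/\delta$. It is finitely generated. We claim that there is a $\C$-algebra homomorphism $\omega:\mathcal R\to\C$ such that the points $\omega(y_{i_r})$ lie in cyclic order on a circle.

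If $\nu=3$, any homomorphism will do. If $\nu=4$, the condition is that $\omega(\kappa)$ be real and negative, where
\[
\kappa=\frac{(y_p-y_{p'})(y_q-y_{q'})}{(y_q-y_{p'})(y_p-y_{q'})}.
\]
If $\kappa\notin\C$, then $\omega(\kappa)$ takes all but finitely many complex values as $\omega$ varies. If $\kappa\in\C$, then $\kappa=\sigma\kappa=1/\kappa$. A cross-ratio of distinct points is not $1$, so $\kappa=-1$. This proves the claim.

Fix $z$ on the arc of Lemma~\ref{lem:convex}, and consider the vectors
\[
v_r=\bigl(\omega(g\Pi_r)(z)\bigr)_{g\in\Gamma}\in\C^\Gamma,\qquad 1\le r\le\nu.
\]
They differ by permutations of the coordinates, so they have the same Euclidean norm. Each $g\in\Gamma$ fixes the nodes $y_l$. We may thus apply Lemma~\ref{lem:convex} to the data $\omega(g\beta_l)$, with the same $\lambda_r$ for every $g$. This gives $v_\nu=\sum_{r<\nu}\lambda_rv_r$.

A Euclidean ball is strictly convex, so $v_1=v_2$. As this holds for infinitely many $z$, we get $\omega(\Pi_1)=\omega(\Pi_2)$. But $\Pi_2(y_q)-\Pi_1(y_q)=\delta$ is invertible in $\mathcal R$, a contradiction.
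\end{proof}

\begin{exa}
The Kreweras model has step polynomial $S_0=xy+1/x+1/y$ and is algebraic. The polynomial $S_0^2$ describes Kreweras walks that must be in the quadrant at even times only. It defines a simply branched corner model. Indeed, $S_0(x,\cdot)$ has minimum $\mu=1/x+2\sqrt x$, and $S_0=-\mu$ has simple roots. This model is therefore transcendental from every starting point.

Some branching hypothesis is needed in Theorem~\ref{thm:A}. The corner model $S_0(x,y^2)$ has a backward step of size $2$, and it is algebraic since it is a rescaling of $S_0$.
\end{exa}

\section{Invariants and decoupling}\label{sec:small}

In this section, the backward steps are small, and we complete the proof of Theorem~\ref{thm:A}. The series $F=xyA$ and $G=xyB$ lie in $\C[x][[t]]$ and $\C[y][[t]]$, and \eqref{eq:func} becomes
\begin{equation}\label{eq:small}
xy(1-tS)\,Q=x^{a+1}y^{b+1}-F(x,t)-G(y,t).
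\end{equation}

\subsection{From algebraicity to invariants and decoupling}

\begin{prop}\label{prop:nec}
If the model is a simply branched corner model and $Q$ is algebraic, then $x^{a+1}y^{b+1}$ has a Galois decoupling and the orbit is finite.
\end{prop}

\begin{proof}
The automorphisms $\theta$ and $\sigma'$ of Lemma~\ref{lem:loops} fix $F$ and generate a transitive group on the roots. So the kernel $xy(1-tS)$ is irreducible in $y$ over $\C(x,t)(F)$. Likewise it is irreducible in $x$ over $\C(y,t)(G)$.

Now put $t=1/S(x,y)$ and work with germs at a positive point where $S_x<0$ and $S_y<0$. There $F+G=x^{a+1}y^{b+1}$ by \eqref{eq:kernel}. By irreducibility and comparison of degrees, $F$ has the same minimal polynomial over $k(x)$ as over $\C(x,y)$. The same holds for $G$, over $k(y)$ and $\C(x,y)$.

Let $F_0\in k(x)$ and $G_0\in k(y)$ be the means of the roots of these two polynomials. Averaging over conjugates gives $F_0+G_0=x^{a+1}y^{b+1}$, which is a Galois decoupling.

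The minimal polynomial of $w=F-F_0=G_0-G$ over $\C(x,y)$ has its coefficients in $k(x)\cap k(y)$. Suppose that the orbit is infinite. Then this field is $k$ by \cite[Theorem 4.3]{BH}, so $w$ depends on $t$ only. Fix a generic real $t$ near the base value. The identities $F=F_0+w$ and $G=G_0-w$ extend to the slices of $\Omega_x$ and $\Omega_y$, which are punctured discs. The real curve $tS=1$ has an arc on which $S_x>0$ and $S_y>0$. On that arc we get $xy\,h=x^{a+1}y^{b+1}-F_0-G_0=0$, contradicting Lemma~\ref{lem:pos}.
\end{proof}

\subsection{From invariants and decoupling to algebraicity}
As in \cite{BBMR,BH}, we subtract the decoupling from the boundary series and compare the result with a rational invariant. We replace their elimination of poles by a continuation argument.

We use Popescu's nested approximation theorem \cite{Popescu} in the following form. Suppose that a polynomial system over $\C[t,x,y]$ has a solution in $\C[[t,x,y]]$, some specified components of which depend on $t$ only. Then it has a solution in algebraic power series, subject to the same constraint, that agrees with the given one to any prescribed order.

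\begin{prop}\label{prop:suff}
If the orbit is finite and $x^{a+1}y^{b+1}$ has a Galois decoupling, then $Q$ is algebraic.
\end{prop}

\begin{proof}
By assumption, there are $U,F_0\in\C(x,t)$ and $V,G_0\in\C(y,t)$, with $U,V\notin\C(t)$, such that $U=V$ and $F_0+G_0=x^{a+1}y^{b+1}$ when $t=1/S$.

Fix $t>0$ such that $tS<1$ on $[1,3]^2$. After discarding finitely many values of $t$, these identities hold on the curve $tS=1$, and $U(x)$ and $V(y)$ are not constant. The functions $w_1=F-F_0$ and $w_2=G_0-G$ are meromorphic on the disc of radius $3$. By \eqref{eq:kernel}, $w_1(x)=w_2(y)$ on the part of the curve where $|x|,|y|<3$.

Let $c$ lie outside the finite set formed by $\infty$, $U(\infty)$, $V(\infty)$ and the critical values of $U$ and $V$. Let $W_c$ be the finite set of germs at $c$ of the form $w_1\circ\xi$ or $w_2\circ\zeta$. Here $\xi$ and $\zeta$ run over the branches of $U^{-1}$ and $V^{-1}$ that have modulus less than $3$ at $c$.

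If $1\le|x|<3$, the kernel has a root with $|y|<1$ by Rouch\'e's theorem, and symmetrically. Hence every element of $W_c$ is represented by a branch of modulus less than $1$ at $c$. On a small punctured disc around any point of the sphere, a branch that has modulus less than $1$ somewhere keeps modulus less than $2$ under continuation.

It follows that continuation carries the sets $W_c$ into one another. Their elements have meromorphic Puiseux expansions at the excluded points. Their symmetric functions are therefore rational in $c$. So $F$ is algebraic over $\C(x)$ and $G$ over $\C(y)$ for this value of $t$.

Thus, for some $D$, the series $x^iF^j$ with $0\le i,j\le D$ are linearly dependent for uncountably many small $t$. The maximal minors of the matrix of their coefficients in $x$ are holomorphic in $t$, so they vanish identically. Hence $F$ is a root of a non-zero polynomial over $\C[[t]][x]$. Likewise $G$ is a root of a non-zero polynomial over $\C[[t]][y]$.

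Apply nested approximation to these two equations together with \eqref{eq:small}. The unknowns are $F$, $G$, $Q$ and the coefficients in $\C[[t]]$ of the two polynomials. We take the order high enough for both polynomials to remain non-zero. We obtain algebraic power series $F',G',Q'$ satisfying \eqref{eq:small}.

Since $F'$ is algebraic over $\C((t))(x)$, it does not depend on $y$. Similarly $G'$ does not depend on $x$. Extracting the monomials divisible by $xy$ from \eqref{eq:small} shows that the coefficients of $Q'$ obey the recurrence that defines $q_n^{(i,j)}$. Therefore $Q=Q'$.
\end{proof}

Propositions~\ref{prop:small}, \ref{prop:nec} and~\ref{prop:suff} prove Theorem~\ref{thm:A}.

\section{Finite orbits and differential transcendence}\label{sec:hyper}

In this section, we prove Theorem~\ref{thm:B}. We show that the boundary series have two unipotent monodromy transformations whose product has a non-constant trace.

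\subsection{The models and their orbit}
Let $S$ be given by \eqref{eq:model}. Its terms of top degree in $X,Y$ are a multiple of $\sum_iX^iY^{n-i}$. So $P$ has a positive leading coefficient, all vectors with $|i|+|j|=n$ are steps, and $m_x=m_y=n$. In particular Lemma~\ref{lem:pos} applies.

\begin{exa}
Define polynomials $C_r$ by $C_r(x+1/x)=x^r+x^{-r}$. With $x=\xi\zeta$ and $y=\xi/\zeta$, we have $C_r(X)-C_r(Y)=(\xi^r-\xi^{-r})(\zeta^r-\zeta^{-r})$. Hence
\[
\frac{C_{r+1}(X)-C_{r+1}(Y)}{X-Y}=\sum_{\substack{|i|+|j|\le r\\ i+j\equiv r\ (2)}}x^iy^j.
\]
The choice $P=C_{n+1}+C_n-C_1$ gives the unweighted model $0<|i|+|j|\le n$. The choice $P=C_3-C_1$ gives the eight steps $(\pm2,0)$, $(0,\pm2)$, $(\pm1,\pm1)$. This is the king walk in a quadrant bounded by two diagonals.
\end{exa}

The orbit is computed as for the fan models of \cite{BFR,BH}. Put $s=S(x,y)$, and let $X_0=X$, $X_1=Y$, $X_2,\dots,X_n$ be the roots $Z$ of $P(Z)-sZ=P(X)-sX$. They are distinct and differ from $\pm2$, because $s$ and $P(X)-sX$ are algebraically independent. Write $X_i=u_i+\bar u_i$, where a bar denotes the inverse. The solutions $v$ of $S(u_i^{\pm1},v)=s$ are the $u_j^{\pm1}$ with $j\ne i$. As $n\ge2$, the orbit consists of all $4n(n+1)$ pairs $(u_i^{\pm1},u_j^{\pm1})$ with $i\ne j$.

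\subsection{Involutions}
From now on, $t=1/s$ is a fixed small positive number. Put $R(Z)=P(Z)-sZ$. We take the invariant $c$ as the variable, and denote by $X_0,\dots,X_n$ the roots of $R(Z)=c$.

As $s\to\infty$, the critical points of $R$ are asymptotic to the $n$ roots of $Z^n=\gamma s$, for a constant $\gamma>0$. The critical value at such a point $Z$ is asymptotic to $-\frac{n}{n+1}sZ$. So the following facts hold for large $s$.
\begin{itemize}
\item The $n$ critical values are distinct. The monodromy group of $R$ is transitive and generated by transpositions, so it is the full symmetric group.
\item The disc $|c|<3s$ contains the segment $\Lambda=R([-2,2])$ and no critical value. For $c$ in this disc, exactly one root satisfies $|X_i|\le4$, by Rouch\'e's theorem.
\end{itemize}
In particular, loops that avoid $\Lambda$ already realize all permutations of the roots.

The polynomial $R$ has a local minimum at its large positive critical point. Choose a real base point $c_0$ slightly above this minimum, and label the roots so that $X_0,X_1>2$ at $c_0$.

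For $c\notin\Lambda$, let $u_i$ be the solution of $u_i+\bar u_i=X_i$ with $|u_i|>1$. Define
\[
\ell(x,y)=A(x,y)+B(y,x),\qquad p_i(z)=\bar u_i\bar z\,\ell(\bar u_i,\bar z).
\]
Each $p_i$ is a polynomial in $z$ of degree at most $n-1$. For $i\neq j$, both $(\bar u_i,\bar u_j)$ and $(\bar u_j,\bar u_i)$ lie on the kernel curve, inside the unit bidisc. Adding \eqref{eq:kernel} at these two points gives
\begin{equation}\label{eq:edge}
p_i(u_j)+p_j(u_i)=\varphi(u_i,u_j),\qquad \varphi(u,v)=\bar u^{a+1}\bar v^{b+1}+\bar u^{b+1}\bar v^{a+1}.
\end{equation}
For fixed $i$, these $n$ equations determine $p_i$ from the other $p_j$ by interpolation.

Let $K=\C(u_0,\dots,u_n)$. Let $\mathcal L$ be the differential field, for $\partial=d/dc$, generated over $K$ by the coefficients of the $p_i$. Both are fields of germs at $c_0$.

\begin{lem}\label{lem:flip}
For each $i$, there is an involutive differential automorphism $\sigma_i$ of $\mathcal L$ that sends $u_i$ to $\bar u_i$ and fixes $u_j$ and $p_j$ for all $j\ne i$.
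\end{lem}

\begin{proof}
Choose a path avoiding $\Lambda$ and the critical values, from $c_0$ to a point near $R(2)$, along which $X_i$ becomes the root near $2$. Follow it, turn once around $R(2)$, and come back the same way. This inverts $u_i$.

The other roots have modulus greater than $4$ near $R(2)$. So $u_j$ and $p_j$, for $j\neq i$, are holomorphic there and return unchanged. By \eqref{eq:edge}, $p_i$ also continues along the loop, and returns with coefficients in $\mathcal L$. The square of the resulting map fixes $K$ and the $p_j$ with $j\ne i$, hence also $p_i$.
\end{proof}

\subsection{Two unipotent automorphisms}
Fix $i\ne j$. For indeterminates $u,v,z$, put
\begin{align*}
L_{ij}(z)&=\prod_{l\ne i,j}(z-u_l),\\
r_{ij}(u;z)&=\sum_{l\ne i,j}\bigl(\varphi(u,u_l)-p_l(u)\bigr)\frac{L_{ij}(z)}{(z-u_l)L_{ij}'(u_l)},\\
\chi_{ij}(u,v)&=\frac{\varphi(u,v)-r_{ij}(u;v)-r_{ij}(v;u)}{L_{ij}(u)L_{ij}(v)},
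\end{align*}
where $L_{ij}'$ is the derivative in $z$. The coefficients of these functions are fixed by $\sigma_i$ and $\sigma_j$. Define
\[
g_{ij}=\chi_{ij}(u_i,u_j)-\chi_{ij}(\bar u_i,u_j)-\chi_{ij}(u_i,\bar u_j)+\chi_{ij}(\bar u_i,\bar u_j),
\]
and $T_{ij}=(\sigma_j\sigma_i)^2$. The element $g_{ij}$ plays the role of the orbit sum in the continuation procedure for small steps \cite{FIM,KR}. Here, however, it involves the unknown polynomials $p_l$ with $l\neq i,j$.

\begin{lem}\label{lem:T}
The automorphism $T_{ij}$ fixes $K$, $g_{ij}$ and the $p_l$ with $l\neq i,j$. Moreover
\[
T_{ij}\,p_j(z)=p_j(z)-g_{ij}L_{ij}(u_j)L_{ij}(z),
\]
and $g_{ij}\ne0$.
\end{lem}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:flip}. We drop the indices $ij$. By \eqref{eq:edge}, there are $\alpha,\beta\in\mathcal L$ such that
\[
p_i(z)=r(u_i;z)+\alpha L(u_i)L(z),\qquad p_j(z)=r(u_j;z)+\beta L(u_j)L(z),
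\]
and $\alpha+\beta=\chi(u_i,u_j)$. The element $\alpha$ is fixed by $\sigma_j$, and $\beta$ is fixed by $\sigma_i$. Hence
\[
\sigma_i\alpha=\alpha+\chi(\bar u_i,u_j)-\chi(u_i,u_j),\qquad
\sigma_j\sigma_i\alpha=\alpha+\chi(\bar u_i,\bar u_j)-\chi(u_i,\bar u_j).
\]
Applying $\sigma_j\sigma_i$ once more gives $T\alpha=\alpha+g$. So $T\beta=\beta-g$, which is the stated formula.

The same relations give $g=\chi(\bar u_i,\bar u_j)-\sigma_i\alpha-\sigma_j\beta$, that is,
\begin{equation}\label{eq:g}
L(\bar u_i)L(\bar u_j)\,g=\varphi(\bar u_i,\bar u_j)-(\sigma_ip_i)(\bar u_j)-(\sigma_jp_j)(\bar u_i).
\end{equation}
Loops avoiding $\Lambda$ permute the pairs $(u_l,p_l)$ arbitrarily. It therefore suffices to show that $g_{01}(c_0)\ne0$.

At $c_0$ we have $u_0,u_1>1$ and $tS(u_0,u_1)=1$. The function $S(e^u,e^v)$ is even and strictly convex in each variable. So both partial derivatives of $S$ are positive at $(u_0,u_1)$ and at $(u_1,u_0)$, and $tS(u_0,1)<1$.

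By the last inequality, \eqref{eq:kernel} holds at $(u_0,\bar u_l)$ and at $(\bar u_l,u_0)$ for all $l\ne0$. The polynomial $u_0\bar z\,\ell(u_0,\bar z)$ thus satisfies the $n$ interpolation conditions that determine $\sigma_0p_0$, and equals it. Likewise $(\sigma_1p_1)(z)=u_1\bar z\,\ell(u_1,\bar z)$. The right-hand side of \eqref{eq:g} is then
\[
u_0u_1\bigl(h(u_0,u_1)+h(u_1,u_0)\bigr),
\]
which is positive by Lemma~\ref{lem:pos}.
\end{proof}

\begin{prop}\label{prop:matrices}
We have
\[
T_{02}\,g_{01}=g_{01}+\kappa\,g_{02},\qquad T_{01}\,g_{02}=g_{02}+\widetilde\kappa\,g_{01},
\]
where
\[
\kappa=-\frac{2(u_2-u_1)^2(u_0-\bar u_0)(u_1-\bar u_1)}{u_2^2\,(X_2-X_0)(X_2-X_1)}
\]
and $\widetilde\kappa$ is obtained by exchanging the indices $1$ and $2$. The product $\kappa\widetilde\kappa$ is not constant.
\end{prop}

\begin{proof}
Write $L=L_{01}$. Among the polynomials that occur in $\chi_{01}$, only $p_2$ is moved by $T_{02}$. It contributes
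\[
\frac{1}{L'(u_2)}\left(\frac{p_2(u)}{L(u)(v-u_2)}+\frac{p_2(v)}{L(v)(u-u_2)}\right)
\]
to $\chi_{01}(u,v)$. We have $L_{02}(z)=L(z)(z-u_1)/(z-u_2)$ and $L_{02}(u_2)=L'(u_2)(u_2-u_1)$. By Lemma~\ref{lem:T}, the automorphism $T_{02}$ adds to $\chi_{01}(u,v)$ the quantity
\[
-g_{02}(u_2-u_1)\frac{u+v-2u_1}{(u-u_2)(v-u_2)}.
\]
Up to a function of $u$ and a function of $v$, this equals
\[
-\frac{2g_{02}(u_2-u_1)^2}{(u-u_2)(v-u_2)}.
\]
Functions of one variable cancel in the alternating sum that defines $g_{01}$. The formula for $\kappa$ now follows from
\[
\frac1{u_i-u_2}-\frac1{\bar u_i-u_2}=\frac{\bar u_i-u_i}{u_2(X_2-X_i)},\qquad i=0,1.
\]
The formula for $\widetilde\kappa$ follows by symmetry.

Finally, $\kappa\widetilde\kappa$ is not identically zero. It tends to $0$ when $c\to R(2)$ along a path on which $X_0\to2$, since the roots remain distinct there. So it is not constant.
\end{proof}

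\subsection{End of the proof}
The next lemma is a simple instance of the link between differential algebraic groups and differential transcendence \cite{Cassidy,HS}. We give a direct proof.

\begin{lem}\label{lem:der}
The differential field $E=K\langle g_{01},g_{02}\rangle$ has infinite transcendence degree over $K$.
\end{lem}

\begin{proof}
Write $g=g_{01}$, $\widetilde g=g_{02}$ and $\lambda=\kappa\widetilde\kappa$. Let $\mathfrak d$ be the $\C$-Lie algebra of the $K$-derivations of $E$ that commute with $\partial$.

Consider the $K$-algebra generated by $g$, $\widetilde g$ and their derivatives. By Lemma~\ref{lem:T} and Proposition~\ref{prop:matrices}, $T_{02}$ and $T_{01}$ preserve it and are locally unipotent on it. Their logarithms extend to derivations $D,\widetilde D\in\mathfrak d$, with
\[
Dg=\kappa\widetilde g,\quad D\widetilde g=0,\qquad \widetilde Dg=0,\quad \widetilde D\widetilde g=\widetilde\kappa g.
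\]
Then $H=[D,\widetilde D]$ satisfies $Hg=-\lambda g$ and $H\widetilde g=\lambda\widetilde g$. By induction, $D_r=(\operatorname{ad}H)^rD$ satisfies
\[
D_r\,g=(2\lambda)^r\kappa\,\widetilde g,\qquad D_r\,\widetilde g=0.
\]
Since $\lambda\notin\C$ and $\kappa\widetilde g\ne0$, the $D_r$ are linearly independent over $\C$.

They are also independent over $E$. Otherwise, take a shortest relation $\sum e_rD_r=0$, normalized so that one coefficient is $1$. Taking the bracket with $\partial$ gives the shorter relation $\sum(\partial e_r)D_r=0$. So all the $e_r$ are constant, which is impossible.

In characteristic zero, a field of finite transcendence degree $d$ over $K$ has only $d$ independent $K$-derivations. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The orbit was computed above. Suppose that $Q$ is $D$-algebraic in $x$. By Lemma~\ref{lem:inherit}, so are the $A_j(\cdot,t)$. Since the $u_l$ are algebraic in $c$, the germs $A_j(\bar u_l,t)$ are $D$-algebraic in $c$.

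For fixed $l$, relation \eqref{eq:kernel} at the $n$ points $(\bar u_r,\bar u_l)$, $r\ne l$, is an invertible Vandermonde system for $B_1(\bar u_l,t),\dots,B_n(\bar u_l,t)$. These germs are thus $D$-algebraic too, and so are all the coefficients of the $p_l$. Hence $\mathcal L$ has finite transcendence degree over $K$. This contradicts Lemma~\ref{lem:der}, because $E\subset\mathcal L$.

The statement in $y$ follows by exchanging the two coordinates, since the model is symmetric and the starting point is arbitrary.
\end{proof}

\end{document}
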